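# Global solvability, hypoellipticity and hyperbolicity for operators with constant Colombeau coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garetto's Malgrange–Ehrenpreis theorem solves $P(D)u=f$ for compactly supported data when the coefficients of $P$ are Colombeau generalized numbers. We remove the restriction on the data, and characterize the pairs $(P,\Omega)$ for which $P(D)$ is surjective on $\mathcal G(\Omega)$, on the dual of $\mathcal G_c(\Omega)$, and on the basic functionals. We also give necessary and sufficient conditions on the zeros of $P$ for $\mathcal G$-hypoellipticity, for $\mathcal G^\infty$-hypoellipticity, and for the existence of a fundamental solution supported in a proper cone.

## 1. Introduction

Let $P=[(P_\varepsilon)_\varepsilon]$ be a polynomial of degree at most $m$ in $n$ variables, with coefficients in the ring $\widetilde{\mathbb C}$ of generalized numbers. Put $D=-i\partial$ and ${}^tP=P(-D)$. On a nonempty open set $\Omega\subset\mathbb R^n$, the operator $P(D)$ acts on the four spaces
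$$\mathcal G^\infty(\Omega)\subset\mathcal G(\Omega)\subset\mathcal L_b(\Omega)\subset\mathcal L(\Omega).$$
Here $\mathcal L(\Omega)=\mathcal L(\mathcal G_c(\Omega),\widetilde{\mathbb C})$, and $\mathcal L_b(\Omega)$ is its submodule of basic functionals.

Put $\|Q\|=(\sum_\alpha|Q^{(\alpha)}(0)|^2)^{1/2}$. We call $P$ *nondegenerate* if $\|P_\varepsilon\|\ge\varepsilon^{N_0}$ for some $N_0\in\mathbb N$ and all small $\varepsilon$. This is equivalent to Garetto's hypothesis that $\widetilde P$ is invertible at some point.

### Previous results

**Solvability.** The equation $P(D)u=f$ in $\mathcal G(\mathbb R^n)$ was treated by Pilipović and Scarpalézos [PS]; see also [NPS]. Hörmann and Oberguggenberger [HO] proved that it is solvable in $\mathcal G$ for all $f\in\mathcal G_c$ exactly when $P$ is nondegenerate. Garetto [G07, Theorems 2.3 and 2.6] proved that a nondegenerate $P$ has a fundamental solution in $\mathcal L_b(\mathbb R^n)$. She deduced solvability in all four spaces for compactly supported data. The sequel [G09] concerns local solvability with variable coefficients.

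**Hypoellipticity.** For $\mathcal F=\mathcal G$ or $\mathcal G^\infty$, the operator is *$\mathcal F$-hypoelliptic* if, on every open $\Omega$, the conditions $T\in\mathcal L_b(\Omega)$ and $P(D)T\in\mathcal F(\Omega)$ imply $T\in\mathcal F(\Omega)$. Garetto characterized this by fundamental solutions [G07, Theorem 3.2]. For the symbol, separate necessary conditions and sufficient conditions are given in [G07, G10], and for related notions in [NP98, NP02, HO].

**Supports.** A sufficient condition for a fundamental solution supported in a half-space is given in [G07, Theorem 2.10]. That paper proposes a theory of hyperbolic operators as future work.

To my knowledge, no necessary and sufficient condition was known for surjectivity on a given open set, and none on the symbol was known for hypoellipticity or hyperbolicity.

### New results

Singular supports are always taken with respect to $\mathcal G$. Consider two conditions on the pair $(P,\Omega)$.

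- **(S)** For every compact $K\subset\Omega$ there is a compact $K'\subset\Omega$ such that $\psi\in\mathcal G_c(\Omega)$ and $\operatorname{supp}{}^tP\psi\subset K$ imply $\operatorname{supp}\psi\subset K'$.
- **(SS)** For every compact $K\subset\Omega$ there is a compact $K'\subset\Omega$ such that, for compactly supported $T\in\mathcal L_b(\Omega)$, $\operatorname{sing\,supp}{}^tPT\subset K$ implies $\operatorname{sing\,supp}T\subset K'$.

**Theorem A.** Let $P$ and $\Omega$ be arbitrary.

1. $P(D)$ is surjective on $\mathcal G(\Omega)$ if and only if (S) holds.
2. $P(D)$ is surjective on $\mathcal L(\Omega)$ if and only if it is surjective on $\mathcal L_b(\Omega)$, if and only if (S) and (SS) hold. It is then also surjective on $\mathcal G^\infty(\Omega)$.
3. If the components of $\Omega$ are convex, then surjectivity on any one of the four spaces is equivalent to nondegeneracy of $P$. If some component is not convex, then (S) fails for some nondegenerate first-order $P$.

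Thus, under exactly Garetto's hypothesis, $P(D)u=f$ is solvable for all data, in all four spaces, on every convex open set.

Put $\lambda=\log(1/\varepsilon)$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
$$\Lambda_\varepsilon(\zeta)=\lambda^{-1}\big(\log\langle\operatorname{Re}\zeta\rangle,\ \operatorname{Im}\zeta\big),\qquad\zeta\in\mathbb C^n.$$
For nondegenerate $P$, let $\Sigma(P)\subset[0,\infty)\times\mathbb R^n$ be the set of limits
$$(s,\eta)=\lim_j\Lambda_{\varepsilon_j}(\zeta_j),\qquad\text{where }\varepsilon_j\downarrow0\text{ and }P_{\varepsilon_j}(\zeta_j)=0.$$
By Lemma 1 below, this set does not depend on the representative of $P$.

**Theorem B.**

1. $P(D)$ is $\mathcal G$-hypoelliptic if and only if $P$ is nondegenerate and for every $a>0$ there is $C_a$ such that $s\le C_a+a|\eta|$ on $\Sigma(P)$.
2. $P(D)$ is $\mathcal G^\infty$-hypoelliptic if and only if $P$ is nondegenerate and $s=0$ on $\Sigma(P)$. This holds if and only if every $u\in\mathcal G(\mathbb R^n)$ with $P(D)u=0$ belongs to $\mathcal G^\infty(\mathbb R^n)$.

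In particular, $\mathcal G^\infty$-hypoellipticity implies $\mathcal G$-hypoellipticity. It is also equivalent to the regularity property of [HO], which considers only solutions in $\mathcal G$.

**Theorem C.**

1. Let $\Gamma\ne\{0\}$ be a closed convex cone containing no line, and put $W=\{\eta:x\cdot\eta<0\text{ for all }x\in\Gamma\setminus\{0\}\}$. There is a fundamental solution in $\mathcal L(\mathbb R^n)$ supported in $\Gamma$ if and only if $P$ is nondegenerate and, for every closed cone $W'\subset W\cup\{0\}$, there is $C$ such that
$$|\eta|\le C(1+s)\qquad\text{whenever }(s,\eta)\in\Sigma(P),\ \eta\in W'.$$
2. There is a compactly supported fundamental solution in $\mathcal L(\mathbb R^n)$ if and only if $P$ is nondegenerate and $\Sigma(P)=\emptyset$. There is then one supported at the origin.

In both cases the fundamental solution can be taken basic.

We do not characterize support in a half-space, or surjectivity on $\mathcal G^\infty(\Omega)$ for nonconvex $\Omega$.

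**Sources of the methods.** The classical models are the theorems of Malgrange, Hörmander and Gårding [H, §§10.6, 10.7, 11.1, 12.3–12.5]. We use Hörmander's averaging construction, logarithmic contours and almost analytic extensions, and Lemmas 7 and 8 adapt the classical necessity proofs. The use of shifted fundamental solutions follows [MTV] and [DK]. The latter proves quantitative estimates for a fixed classical operator on convex sets. Testing on generalized exponentials comes from [G07, Theorem 3.9].

## 2. Preliminaries

All estimates on nets are meant for sufficiently small $\varepsilon$. For $z\in\widetilde{\mathbb C}$ let $v(z)=\sup\{b:z_\varepsilon=O(\varepsilon^b)\}$. We represent $\psi\in\mathcal G_c$ by a net supported in a fixed compact set, and put $v_l(\psi)=v(\|\psi_\varepsilon\|_{C^l})$.

A $\widetilde{\mathbb C}$-linear functional $T$ has *order at most $l$ on $U$* if, for some $N$,
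$$v(T(\psi))\ge v_l(\psi)-N\qquad\text{whenever }\operatorname{supp}\psi\subset U.\tag{1}$$
The space $\mathcal L(\Omega)$ consists of the functionals of finite order on each compact set. Such a functional is *basic* if $T(\psi)=[(T_\varepsilon(\psi_\varepsilon))]$, where the $T_\varepsilon$ are distributions and, for each compact $K$, there are $l,N$ with
$$|T_\varepsilon(\phi)|\le\varepsilon^{-N}\|\phi\|_{C^l}\qquad\text{for all }\phi\in C_c^\infty(K).\tag{2}$$

We use the following facts from [G05a, G05b] and [G07, §1].

- $\widetilde{\mathbb C}$ and $\mathcal G(\Omega)$ are complete in the topologies given by the valuations.
- Integration embeds $\mathcal G(\Omega)$ injectively in $\mathcal L_b(\Omega)$, and $\mathcal G^\infty,\mathcal G,\mathcal L$ are sheaves.
- Let $X$ be any of the four spaces. If $E\in\mathcal L_b(\mathbb R^n)$ and $f\in X(\mathbb R^n)$ has compact support, then $(E*f)(\psi)=f(\check E*\psi)$ defines an element of $X(\mathbb R^n)$. It obeys the usual rules for derivatives and supports. For $X\ne\mathcal L$ it is defined by the net $E_\varepsilon*f_\varepsilon$.

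For $S\subset(0,1]$, let $e_S\in\widetilde{\mathbb C}$ be the class of the indicator function of $S$. If $P$ is degenerate, its coefficients are negligible along some sequence $S$ tending to $0$. Hence
$$e_SP=0,\qquad v(e_S)=0.\tag{3}$$
A degenerate $P$ therefore has no fundamental solution, and $1\notin P(D)\mathcal L(\Omega)$. It also violates (S), because ${}^tP(e_S\phi)=0$ for every test function $\phi$.

Fix $\chi\in C_c^\infty(\{|x|<2\})$ with $\chi=1$ for $|x|\le1$. Fix a nonnegative mollifier $\mu_t=t^{-n}\mu(\cdot/t)$ supported in $|x|\le t$. For the Sobolev norms $\|\cdot\|_{(q)}$, with $0<t\le1$ and $p\ge0$, we have
$$\|g-g*\mu_t\|_{(q-1)}\le t\|g\|_{(q)},\qquad\|g*\mu_t\|_{(q+p)}\le C_pt^{-p}\|g\|_{(q)}.\tag{4}$$
Taylor's formula gives, for polynomials of degree at most $m$,
$$\|Q\|\le C(1+|\zeta|)^m\|Q(\zeta+\cdot)\|,\qquad\zeta\in\mathbb C^n.\tag{5}$$

**Lemma 1.** Let $P$ be nondegenerate. Then $\Sigma(P)$ is independent of the representative. If a compact set $L$ misses $\Sigma(P)$, then for small $\varepsilon$ and all $\zeta$ with $\Lambda_\varepsilon(\zeta)\in L$, the polynomial $P_\varepsilon$ has no zero within distance $2$ of $\zeta$, and
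$$|P_\varepsilon(\zeta)|\ge c\,\varepsilon^{N_0}(1+|\zeta|)^{-m},\qquad c=c(m,n)>0.\tag{6}$$

*Proof.* Suppose that $Q$ has no zero within distance $1$ of $\zeta$. Factoring $t\mapsto Q(\zeta+tw)$ gives $|Q(\zeta+w)|\le2^m|Q(\zeta)|$ for $|w|\le1$. Hence $\|Q(\zeta+\cdot)\|\le C|Q(\zeta)|$. By (5), estimate (6) holds whenever $P_\varepsilon$ has no zero within distance $1$ of $\zeta$.

Let $\zeta_j$ be zeros of another representative, at parameters $\varepsilon_j$, with $\Lambda_{\varepsilon_j}(\zeta_j)$ convergent. Then $\zeta_j$ is moderate and $P_{\varepsilon_j}(\zeta_j)$ is negligible. So for large $j$, $P_{\varepsilon_j}$ has a zero within distance $1$ of $\zeta_j$. Since $\Lambda_\varepsilon$ is $\lambda^{-1}$-Lipschitz, these zeros give the same limit.

The assertion about $L$ follows from the same Lipschitz bound and compactness. ∎

## 3. Fundamental solutions that are small on half-spaces

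**Proposition 2.** Let $P$ be nondegenerate and put $\kappa=m+N_0+n+1$. For every $\omega\in\mathbb R^n$ there is a net $(E^\omega_\varepsilon)$ satisfying (2) and $P_\varepsilon(D)E^\omega_\varepsilon=\delta$, with the following property. For every $k\in\mathbb N$, the distribution $E_\varepsilon^\omega$ is $C^k$ on $\{x\cdot\omega>\kappa+2k\}$, and there
$$|\partial^\alpha E^\omega_\varepsilon(x)|\le C_{\omega,k}\,e^{|x|}\varepsilon^k,\qquad|\alpha|\le k.\tag{7}$$

*Proof.* By [H, Lemmas 7.3.11–7.3.12] there is a smooth function $\Phi(Q,w)\ge0$, defined for nonzero $Q$ of degree at most $m$ and $w\in\mathbb C^n$, with these properties:

- it vanishes for $|w|>1$;
- $\int F(w)\Phi(Q,w)\,dw=F(0)$ for entire $F$, where $dw$ is Lebesgue measure on $\mathbb C^n$;
- $\|Q\|\le C|Q(w)|$ when $\Phi(Q,w)\ne0$, with $C=C(m,n)$.

By Taylor approximation, the second property also holds for $F$ holomorphic on $|w|<2$.

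Put $\rho=\langle\xi\rangle/\varepsilon$ and $\ell=\log\rho$, and let
$$\gamma(\xi)=\xi+i\ell(\xi)\omega,\qquad J=\det\gamma'=1+i\omega\cdot\nabla\ell.$$
Note that $|J|\le1+|\omega|$. Define
$$E^\omega_\varepsilon(\phi)=(2\pi)^{-n}\int_{\mathbb R^n}\left(\int\frac{\widehat\phi(-\gamma-w)}{P_\varepsilon(\gamma+w)}\,\Phi(P_\varepsilon(\gamma+\cdot),w)\,dw\right)J\,d\xi.\tag{8}$$
By (5), $|P_\varepsilon(\gamma+w)|^{-1}\le C\rho^{m+N_0}$ where $\Phi\ne0$. If $\phi$ is supported in $|x|\le a$, the Paley–Wiener estimate bounds the inner integral by
$$C\rho^{m+N_0+a|\omega|}\langle\xi\rangle^{-l}\|\phi\|_{C^l}\tag{9}$$
for every $l$, with $C$ locally uniform in $\omega$. Taking $l$ large gives (2).

The mean value property yields
$$E^\omega_\varepsilon({}^tP_\varepsilon\phi)=(2\pi)^{-n}\int\widehat\phi(-\gamma)J\,d\xi=\phi(0).$$
For the last equality, rotate $\omega$ onto the first axis, apply Cauchy's theorem in that variable, and use Fourier inversion.

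Finally, $|e^{ix\cdot(\gamma+w)}|\le e^{|x|}\rho^{-x\cdot\omega}$. Replace $\widehat\phi(-\gamma-w)$ in (8) by $\partial_x^\alpha e^{ix\cdot(\gamma+w)}$, with $|\alpha|\le k$ and $x\cdot\omega>\kappa+2k$. The inner integral is then at most
$$Ce^{|x|}\rho^{-n-1-k}\le Ce^{|x|}\varepsilon^k\langle\xi\rangle^{-n-1}.$$
Fubini's theorem and dominated convergence give (7). ∎

## 4. Proof of Theorem A

In this section $E$ denotes the fundamental solution $E^0$.

### 4.1. Reduction to an approximation property

Let $X$ be one of the four spaces. Call $u\in X(\Omega)$ *$k$-small on $K$* if there is a relatively compact neighbourhood $V$ of $K$ such that:

- for $X=\mathcal G$ or $\mathcal L_b$, a net of type $X$ defining $u$ is $C^k$ on $V$, with $\|u_\varepsilon\|_{C^k(V)}=O(\varepsilon^k)$;
- for $X=\mathcal G^\infty$, every derivative of $u_\varepsilon$ is $O(\varepsilon^k)$ on $V$;
- for $X=\mathcal L$, $v(u(\psi))\ge v_0(\psi)+k$ for all $\psi\in\mathcal G_c(V)$.

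Each of the first two properties implies the third. Consider the following condition.

**(A$_X$)** For every compact $K\subset\Omega$ there is a compact $K'$, with $K\subset K'\subset\Omega$, such that the following holds. Given $f\in X(\Omega)$ vanishing near $K'$, a compact $K''\subset\Omega$ and $k\in\mathbb N$, there is $u\in X(\Omega)$ which is $k$-small on $K$ and satisfies $P(D)u=f$ near $K''$.

Let **(F)** be condition (A$_{\mathcal L_b}$) required only for the Dirac masses $f=\delta_y$, $y\in\Omega\setminus K'$.

**Lemma 3.** If $P$ is nondegenerate and (A$_X$) holds, then $P(D)X(\Omega)=X(\Omega)$.

*Proof.* Take a compact exhaustion $(K_j)_{j\ge1}$ of $\Omega$, with associated sets $K_j'$. Given $f$, put $u_0=E*(\beta f)$, where $\beta\in C_c^\infty(\Omega)$ equals $1$ near $K_1'$. By (A$_X$), choose inductively $u_j$, $(j+1)$-small on $K_j$, such that
$$f-P(D)(u_0+\dots+u_j)=0\quad\text{near }K'_{j+1}.$$
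If $\operatorname{supp}\psi\subset K_i$, then $v(u_j(\psi))\ge v_0(\psi)+j$ for $j\ge i$. Hence $u(\psi)=\sum_ju_j(\psi)$ converges in $\widetilde{\mathbb C}$ and satisfies (1) on $K_i$. So $u\in\mathcal L(\Omega)$, and $P(D)u=f$.

If $X\ne\mathcal L$, choose $\varepsilon_j\downarrow0$ with $\varepsilon_1\le1/2$ and $\|u_{j,\varepsilon}\|_{C^j(K_j)}\le\varepsilon^j$ for $\varepsilon\le\varepsilon_j$. Form the finite sums
$$u_\varepsilon=u_{0,\varepsilon}+\sum_{j\ge1:\ \varepsilon\le\varepsilon_j}u_{j,\varepsilon}.$$
For every $p\ge1$ and small $\varepsilon$,
$$\Big\|u_\varepsilon-\sum_{j<p}u_{j,\varepsilon}\Big\|_{C^p(K_p)}\le2\varepsilon^p.$$
Thus this net defines $u$, and it is of type $X$ when $X=\mathcal L_b$ or $\mathcal G$. When $X=\mathcal G^\infty$, every derivative of each $u_j$ with $j\ge i$ is $O(1)$ on $K_i$. An exponent that serves $u_0,\dots,u_{i-1}$ on $K_i$ therefore serves all derivatives of $u$. ∎

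**Lemma 4.** (F) implies (A$_X$) for all four spaces.

*Proof.* Take $K'$ from (F). After multiplying by a cutoff equal to $1$ near $K''$, we may assume that $f$ has compact support disjoint from $K'$. Choose $l,N$ for $f$ as in (1), or as in (2) if $X\neq\mathcal L$. If $X=\mathcal G^\infty$, arrange also that all derivatives of $f_\varepsilon$ are $O(\varepsilon^{-N})$.

For $y\in\operatorname{supp}f$, take $F_y$ from (F), $(k+l+N)$-small on $K$, with $P(D)F_y=\delta_y$ near $K''$. Multiply it by a cutoff equal to $1$ near $K\cup K''$, extend it by zero, and put $E_y=F_y(\cdot+y)$.

Let $B_y$ be a sufficiently small ball about $y$, and let $\phi\in C_c^\infty(B_y)$. Then $u=E_y*(\phi f)$ belongs to $X$, and $P(D)u=\phi f$ near $K''$ by the support rule.

Near $K$, this convolution involves $E_y$ only on a set where it is $O(\varepsilon^{k+l+N})$ in $C^{k+l+N}$. It follows that $u$ is $k$-small on $K$:

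- for $\mathcal L$, apply (1) to $\phi\,(\check E_y*\psi)$;
- for $\mathcal L_b$ and $\mathcal G$, apply (2) to $\phi\,\partial^\alpha E_{y,\varepsilon}(x-\cdot)$, $|\alpha|\le k$;
- for $\mathcal G^\infty$, put the derivatives on $\phi f_\varepsilon$.

A finite partition of unity near $\operatorname{supp}f$ completes the proof. ∎

### 4.2. Sufficiency

We turn (S) and (SS) into estimates that are uniform in $\varepsilon$. Then we apply the ordinary Hahn–Banach theorem for each $\varepsilon$.

**Lemma 5.** (S) implies (A$_{\mathcal G}$).

*Proof.* By (3), $P$ is nondegenerate. Take $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $K$. Let $K'\supset\operatorname{supp}\theta$ be associated with $\operatorname{supp}\theta$ by (S). Let $f\in\mathcal G(\Omega)$ vanish near $K'$. Fix a compact neighbourhood $L\subset\Omega$ of $K''$ and an integer $q>k+n/2$.

We claim that, for some $r$, all small $\varepsilon$ and all $\phi\in C_c^\infty(L)$,
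$$\Big|\int f_\varepsilon\phi\Big|\le\varepsilon^q\|{}^tP_\varepsilon\phi\|_{(-q)}+\varepsilon^{-r}\|(1-\theta)\,{}^tP_\varepsilon\phi\|_{(-q)}.\tag{10}$$
Otherwise there are $\varepsilon_r\downarrow0$ and functions $\phi_{\varepsilon_r}$ violating (10). Normalize them by $\|{}^tP_{\varepsilon_r}\phi_{\varepsilon_r}\|_{(-q)}=1$, and put $\phi_\varepsilon=0$ for other $\varepsilon$.

Since $\phi_\varepsilon=\check E_\varepsilon*{}^tP_\varepsilon\phi_\varepsilon$ is supported in $L$, this net is moderate in some $H^{-p}$. Hence $\int f_\varepsilon\phi_\varepsilon$ is moderate. The failure of (10) then shows that $(1-\theta)\,{}^tP_\varepsilon\phi_\varepsilon$ is negligible in $H^{-q}$.

For fixed $M\ge1$, by (4), the net $\phi_\varepsilon*\mu_{\varepsilon^M}$ defines $\psi\in\mathcal G_c(\Omega)$ with $\operatorname{supp}{}^tP\psi\subset\operatorname{supp}\theta$. Therefore $\operatorname{supp}\psi\subset K'$ and $\int f\psi=0$. By (4) again,
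$$\int f_\varepsilon(\phi_\varepsilon-\psi_\varepsilon)=O(\varepsilon^{M-N}),$$
with $N$ independent of $M$. Thus $\int f_\varepsilon\phi_\varepsilon$ is negligible. But its modulus exceeds $\varepsilon_r^q$ at $\varepsilon=\varepsilon_r$. This contradiction proves (10).

By (10) and the Hahn–Banach theorem in $H^{-q}\times H^{-q}$, there are $a_\varepsilon,b_\varepsilon$ with $\|a_\varepsilon\|_{(q)}\le\varepsilon^q$ and $\|b_\varepsilon\|_{(q)}\le\varepsilon^{-r}$ such that
$$w_\varepsilon=a_\varepsilon+(1-\theta)b_\varepsilon\quad\text{solves}\quad P_\varepsilon(D)w_\varepsilon=f_\varepsilon\ \text{ in }\operatorname{int}L.$$
The class $w^M=[(w_\varepsilon*\mu_{\varepsilon^M})]$ belongs to $\mathcal G$. It is $k$-small on $K$ by Sobolev embedding.

Take $\beta\in C_c^\infty(\operatorname{int}L)$ equal to $1$ near $K''$. The element $g^M=\beta(f-P(D)w^M)$ is represented by $\beta(f_\varepsilon-f_\varepsilon*\mu_{\varepsilon^M})$. So $v_l(g^M)\to\infty$ as $M\to\infty$, for each $l$. For large $M$, the element $u=w^M+E*g^M$ has the required properties. ∎

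**Lemma 6.** (S) and (SS) together imply (F).

*Proof.* Let $K_1$ be associated with $K$ by (A$_{\mathcal G}$). Take $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $K_1$. Let $K'\supset\operatorname{supp}\theta$ be associated with $\operatorname{supp}\theta$ by (SS). Fix $y\in\Omega\setminus K'$, $K''$ and $k$, and a compact neighbourhood $L\subset\Omega$ of $K''\cup\{y\}$. Let $l_0$ be an exponent in (2) for $E$ on a neighbourhood of $K-L$. Take an integer $q>k+l_0+1+n/2$.

We claim that there is $r$ such that, for every integer $M\ge1$, all small $\varepsilon$ (depending on $M$) and all $\phi\in C_c^\infty(L)$,
$$|(\phi*\mu_{\varepsilon^M})(y)|\le\varepsilon^{-r}\big(\|\phi\|_{(-q)}+\|(1-\theta)\,{}^tP_\varepsilon\phi\|_{(r)}\big).\tag{11}$$
Otherwise, for each $r\in\mathbb N$ there are $M_r$, a sequence $S_r$ tending to $0$, and functions $\phi_\varepsilon$, $\varepsilon\in S_r$, violating (11) with $M=M_r$. Normalize the expression in parentheses to be $1$. Pass to subsequences so that the $S_r$ are disjoint.

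Put $T_\varepsilon=\phi_\varepsilon*\mu_{\varepsilon^{M_r}}$ on $S_r$, and $T_\varepsilon=0$ elsewhere. This net is bounded in $H^{-q}$ and defines a compactly supported $T\in\mathcal L_b(\Omega)$. On compact sets disjoint from $\operatorname{supp}\theta$, and for small $\varepsilon$, the function ${}^tP_\varepsilon T_\varepsilon$ agrees with
$$\big((1-\theta)\,{}^tP_\varepsilon\phi_\varepsilon\big)*\mu_{\varepsilon^{M_r}},\qquad\varepsilon\in S_r.$$
The $H^l$ norm of this function is at most $1$ when $r\ge l$. It is moderate on each of the finitely many remaining $S_r$. Thus $\operatorname{sing\,supp}{}^tPT\subset\operatorname{supp}\theta$.

By (SS), $T$ agrees near $y$ with some $w\in\mathcal G$. For each fixed $r$, the net $1_{S_r}(\varepsilon)T_\varepsilon$ is a moderate net of smooth functions, so it represents $e_{S_r}w$ near $y$. The failure of (11) gives $v(w(y))\le-r$ for every $r$, which is impossible. This proves (11).

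Choose $M(\varepsilon)\to\infty$ so slowly that (11) holds with $M=M(\varepsilon)$. The net $d_\varepsilon=\mu_{\varepsilon^{M(\varepsilon)}}(y-\cdot)$ is bounded in $L^1$ and defines the functional $\delta_y$. By the Hahn–Banach theorem,
$$d_\varepsilon=g_\varepsilon+P_\varepsilon(D)\big((1-\theta)b_\varepsilon\big)\ \text{ in }\operatorname{int}L,\qquad\|g_\varepsilon\|_{(q)},\ \|b_\varepsilon\|_{(-r)}\le\varepsilon^{-r}.$$

Take $\beta\in C_c^\infty(\operatorname{int}L)$ equal to $1$ near $K''$, and put $h_\varepsilon=\beta g_\varepsilon$. The last equation shows that $h_\varepsilon$ vanishes on a fixed neighbourhood of $K_1$. For fixed $M$, the class $h^M=[(h_\varepsilon*\mu_{\varepsilon^M})]\in\mathcal G$ therefore vanishes near $K_1$. Lemma 5 gives $u\in\mathcal G(\Omega)$, $k$-small on $K$, with $P(D)u=h^M$ near $K''$. Then
$$F=(1-\theta)b+u+E*(h-h^M)$$
is basic, and $P(D)F=\delta_y$ near $K''$.

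The first term vanishes near $K$. Since $\|h_\varepsilon-h^M_\varepsilon\|_{(q-1)}=O(\varepsilon^{M-r})$, our choice of $q$ makes the last term $k$-small on $K$ when $M$ is large. ∎

### 4.3. Necessity

**Lemma 7.** If $\mathcal G(\Omega)\subset P(D)\mathcal L(\Omega)$, then (S) holds.

*Proof.* Suppose (S) fails for $K$. Choose inductively $\psi_j\in\mathcal G_c(\Omega)$ and $0\le\beta_j\in C_c^\infty(\Omega)$ such that:

- $\operatorname{supp}{}^tP\psi_j\subset K$;
- $\beta_j=1$ near some point of $\operatorname{supp}\psi_j$;
- $\beta_j\psi_i=0$ for $i<j$, and the supports of the $\beta_j$ are locally finite.

We have $\int\beta_j|\psi_j|^2\ne0$. Otherwise, by the Cauchy–Schwarz inequality, $\psi_j$ would vanish on the interior of $\{\beta_j=1\}$.

Put $f=\sum_j[(\varepsilon^{-a_j})]\beta_j\overline{\psi_j}\in\mathcal G(\Omega)$. Only the first $j$ terms contribute to $f(\psi_j)$. We can therefore choose the real numbers $a_j$ successively so large that
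$$v(f(\psi_j))<v_j({}^tP\psi_j)-j.$$
If $f=P(D)u$, then $f(\psi_j)=u({}^tP\psi_j)$. For large $j$ this contradicts (1) for $u$ on $K$. ∎

**Lemma 8.** If $\mathcal L_b(\Omega)\subset P(D)\mathcal L(\Omega)$, then (SS) holds.

*Proof.* We first show:

$(*)$ *If $T$ is basic and all $\partial^\alpha T$ have order at most $l$ on an open set $U$, with the same $l$, then $T|_U\in\mathcal G(U)$.*

Let $\beta\in C_c^\infty(U)$. Let $\xi_\varepsilon$ maximize $|\widehat{\beta T_\varepsilon}|$ on the shell $\varepsilon^{-M}\le|\xi|\le\varepsilon^{-M-1}$. The functional $\Delta^k(\beta T)$ has order at most $l$. Evaluating it on $e^{-ix\cdot\xi_\varepsilon}$ shows that the maximum has valuation at least $2kM-l(M+1)-N_k$.

Let $w^M\in\mathcal G(\mathbb R^n)$ be the class of the inverse Fourier transform of $1_{\{|\xi|\le\varepsilon^{-M}\}}\widehat{\beta T_\varepsilon}$. The $C^p$ norm of $w^{M+1}-w^M$ has valuation at least
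$$2kM-(l+n+p)(M+1)-N_k.$$
Taking $2k>l+n+p$ shows that $(w^M)$ converges in $\mathcal G(\mathbb R^n)$. Also $w^M(\psi)\to(\beta T)(\psi)$ for every $\psi\in\mathcal G_c$, by (2) and the rapid decay of $\widehat{\psi_\varepsilon}$. Hence $\beta T\in\mathcal G$, which proves $(*)$.

Now suppose (SS) fails for $K$. Fix $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $K$, and a compact neighbourhood $L\subset\Omega$ of $\operatorname{supp}\theta$. Choose inductively compactly supported $T_j\in\mathcal L_b(\Omega)$, points $x_j\in\operatorname{sing\,supp}T_j$, and open balls $U_j$ about $0$ such that:

- $\operatorname{sing\,supp}{}^tPT_j\subset K$, and $x_j$ eventually leaves every compact subset of $\Omega$;
- $\operatorname{supp}\theta+\overline U_j\subset L$ and $\operatorname{supp}T_j+\overline U_j\subset\Omega$;
- $x_j\notin\operatorname{supp}T_i+\overline U_i$ for $i<j$.

Let $l_j$ be an exponent in (2) for $T_j$ near its support. By $(*)$, choose $\alpha_j$ successively so that $\partial^{\alpha_j}T_j$ does not have order at most $j+m+l_j+\sum_{i<j}|\alpha_i|$ on $x_j-U_j$.

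Suppose $P(D)u=\sum_i(-\partial)^{\alpha_i}\delta_{x_i}$, where $u\in\mathcal L(\Omega)$ has order at most $l$ on $L$. Testing on $T_j*\psi$, with $\psi\in\mathcal G_c(U_j)$, gives
$$\sum_{i\le j}(\partial^{\alpha_i}T_j*\psi)(x_i)=u\big((\theta\,{}^tPT_j)*\psi\big)+u\big(((1-\theta)\,{}^tPT_j)*\psi\big).$$
As a functional of $\psi$, the first term on the right has order at most $l+m+l_j$. The second has order $0$, because $(1-\theta)\,{}^tPT_j\in\mathcal G_c$. The terms on the left with $i<j$ have order at most $l_j+|\alpha_i|$. For $j\ge l$ this contradicts the choice of $\alpha_j$. ∎

### 4.4. Conclusion

Part 1 of Theorem A follows from Lemmas 3, 5 and 7. Part 2 follows from Lemmas 3, 4, 6, 7 and 8.

In part 3, nondegeneracy is necessary by (3). For sufficiency we may treat each component separately, so let $\Omega$ be convex. Let $K'$ be the convex hull of $K$. Given $y\notin K'$ and $k$, strict separation gives $\omega$ with $(x-y)\cdot\omega>\kappa+2k$ on $K'$. By Proposition 2, $E^\omega(\cdot-y)$ is $k$-small on $K$. Hence (F) holds, and Lemmas 3 and 4 apply.

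Finally, suppose a component $\Omega_0$ is not convex. The set of pairs $(a,b)\in\Omega_0^2$ with $[a,b]\subset\Omega$ is open, nonempty and proper, so it is not closed in $\Omega_0^2$. Thus there are segments $[a_j,b_j]\subset\Omega$ with $a_j\to a\in\Omega$, $b_j\to b\in\Omega$ and $[a,b]\not\subset\Omega$. We may assume $\inf_j|b_j-a_j|>0$.

Partition $(0,1]$ into sets $S_j$, each accumulating at $0$. Put $P_\varepsilon(D)=(b_j-a_j)\cdot\nabla$ on $S_j$; this operator is nondegenerate. Let
$$\psi_j(x)=e_{S_j}\int_0^1g_j\big(x-a_j-t(b_j-a_j)\big)\,dt,$$
where $g_j\ge0$ is a bump function with $g_j(0)>0$ and sufficiently small support. Then
$${}^tP\psi_j=e_{S_j}\big(g_j(\cdot-b_j)-g_j(\cdot-a_j)\big)$$
is supported in a fixed compact subset of $\Omega$, whereas $\operatorname{supp}\psi_j\supset[a_j,b_j]$. So (S) fails. ∎

## 5. Proof of Theorem B

### 5.1. Necessity

If $P$ is degenerate, take $e_S$ from (3). Then $e_Se^{ix_1/\varepsilon}\in\mathcal G\setminus\mathcal G^\infty$ and $e_S\delta$ both solve the homogeneous equation. Moreover $e_S\delta\notin\mathcal G$. Indeed, its value on $\chi e^{ix_1\varepsilon^{-M}}$ has valuation $0$, whereas for an element of $\mathcal G$ this valuation tends to infinity with $M$. So we may assume that $P$ is nondegenerate.

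Let $(s,\eta)=\lim\Lambda_{\varepsilon_j}(\zeta_j)\in\Sigma(P)$. Put $g_{\varepsilon_j}=e^{-ix\cdot\zeta_j}$, and $g_\varepsilon=0$ for other $\varepsilon$. Then $g\in\mathcal G(\mathbb R^n)$ and $P(D)\check g=0$. The largest derivative of order $k$ of $\check g_{\varepsilon_j}$ at $0$ is at least $c_k|\zeta_j|^k$ in modulus. So $\check g\in\mathcal G^\infty$ forces $s=0$. This proves the necessity assertions in part 2.

Next put $h={}^tP(\chi g)$. It is supported in $1\le|x|\le2$, and
$$h_{\varepsilon_j}=e^{-ix\cdot\zeta_j}\sum_{\alpha\ne0}P^{(\alpha)}_{\varepsilon_j}(\zeta_j)\frac{(-D)^\alpha\chi}{\alpha!},\qquad|P^{(\alpha)}_{\varepsilon_j}(\zeta_j)|\le\varepsilon_j^{-N_1-ms-o(1)},\tag{12}$$
where $N_1$ depends only on $P$. Every fundamental solution $E\in\mathcal L(\mathbb R^n)$ satisfies $E(h)=g(0)$, so
$$v(E(h))=0.\tag{13}$$

If $P(D)$ is $\mathcal G$-hypoelliptic, then $E^0$ belongs to $\mathcal G$ away from the origin. Apply the Paley–Wiener estimate with $k$ derivatives to representatives of $E^0D^\alpha\chi\in\mathcal G_c$, $\alpha\ne0$. By (12) and (13),
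$$0\ge(k-m)s-2|\eta|-C_k,$$
with $C_k$ independent of $(s,\eta)$. Since $k$ is arbitrary, the condition in part 1 follows.

### 5.2. Sufficiency

We use [G07, Theorem 3.2]: *a nondegenerate $P(D)$ is $\mathcal F$-hypoelliptic if there is $F\in\mathcal L_b(\mathbb R^n)$ with $P(D)F-\delta\in\mathcal F(\mathbb R^n)$ and $F|_{\mathbb R^n\setminus\{0\}}\in\mathcal F$.*

**Construction of $F$.** For each integer $p\ge1$, the hypothesis gives $s_p>0$ such that $\Sigma(P)$ misses $\{s\ge s_p,\ |\eta|\le ps\}$. In case $\mathcal G$, take $(s_p)$ nondecreasing. In case $\mathcal G^\infty$, take $s_p=1/p$.

By Lemma 1, there are integers $k(\varepsilon)\to\infty$, growing sufficiently slowly, such that (6) holds on
$$R\le|\operatorname{Re}\zeta|\le2R,\qquad|\operatorname{Im}\zeta|\le p\log R\tag{14}$$
whenever $p\le k(\varepsilon)$ and $\varepsilon^{-s_p}\le R\le\varepsilon^{-k(\varepsilon)}$.

Put $R_1=\varepsilon^{-k(\varepsilon)}$. Put $R_0=\varepsilon^{-s_1}$ in case $\mathcal G$, and $R_0=\varepsilon^{-1/k(\varepsilon)}$ in case $\mathcal G^\infty$. Define
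$$\widehat{F_\varepsilon}(\xi)=\frac{\chi(\xi/R_1)-\chi(\xi/R_0)}{P_\varepsilon(\xi)}.$$
Since $|\widehat{F_\varepsilon}|\le C\varepsilon^{-N_0}\langle\xi\rangle^m$, this defines a basic functional.

The inverse transform of $\chi(\cdot/R_1)$ defines $\delta$, because the error on $\psi_\varepsilon$ is $O(\|\psi_\varepsilon\|_{C^1}/R_1)$. The derivative of order $\alpha$ of the inverse transform of $\chi(\cdot/R_0)$ is $O(R_0^{n+|\alpha|})$. Hence $P(D)F-\delta\in\mathcal F(\mathbb R^n)$ in both cases.

**Regularity away from the origin.** Put $\varphi=-\xi\cdot\nabla\chi$ and $\varphi_R=\varphi(\cdot/R)$. Then
$$F_\varepsilon=\int_{R_0}^{R_1}F_{\varepsilon,R}\,\frac{dR}R,\qquad\widehat{F_{\varepsilon,R}}=\varphi_R/P_\varepsilon.$$
Fix $\alpha$ and $d>0$. Let $\nu=m+n+|\alpha|$, and choose $p$ with $pd\ge\nu+1$. For every $R\in[R_0,R_1]$ we have
$$|D^\alpha F_{\varepsilon,R}|\le C\varepsilon^{-N_0}R^\nu.\tag{15}$$
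We claim that, if (6) holds on the set (14), then
$$|D^\alpha F_{\varepsilon,R}(x)|\le C_{\alpha,d}\,\varepsilon^{-N_0}R^{-1}\qquad\text{for }|x|\ge d.\tag{16}$$

To prove this, put $\omega=x/|x|$ and $H(\zeta)=e^{ix\cdot\zeta}\zeta^\alpha/P_\varepsilon(\zeta)$. For $0\le\tau\le p\log R$, let
$$I(\tau)=\int\sum_{j=0}^{\nu}\frac{(i\tau\partial_\omega)^j\varphi_R(\xi)}{j!}\,H(\xi+i\tau\omega)\,d\xi.$$
Then $I(0)=(2\pi)^nD^\alpha F_{\varepsilon,R}(x)$. On the domain of integration, $|H|\le C\varepsilon^{-N_0}R^{m+|\alpha|}e^{-d\tau}$. Hence
$$|I(p\log R)|\le C\varepsilon^{-N_0}R^{\nu-pd}.$$
Since $\partial_\tau H(\xi+i\tau\omega)=i\partial_\omega H(\xi+i\tau\omega)$, integration by parts makes the derivative telescope:
$$I'(\tau)=-i\frac{(i\tau)^\nu}{\nu!}\int\partial_\omega^{\nu+1}\varphi_R(\xi)\,H(\xi+i\tau\omega)\,d\xi.$$
Thus $|I'(\tau)|\le C\varepsilon^{-N_0}R^{-1}\tau^\nu e^{-d\tau}$. Integrating in $\tau$ proves (16).

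Now let $\varepsilon$ be so small that $k(\varepsilon)\ge p$. In case $\mathcal G$, use (15) for $R\le\varepsilon^{-s_p}$ and (16) for larger $R$. This gives
$$\sup_{|x|\ge d}|D^\alpha F_\varepsilon|=O(\varepsilon^{-N_0-\nu s_p}).$$
In case $\mathcal G^\infty$, use (14) with index $k(\varepsilon)$. It shows that (16) applies for all $R\in[R_0,R_1]$, so the supremum is $O(\varepsilon^{-N_0})$ for every $\alpha$. Thus $F$ has the required regularity in both cases. ∎

## 6. Proof of Theorem C

### 6.1. Necessity

Let $E\in\mathcal L(\mathbb R^n)$ be a fundamental solution. By (3), $P$ is nondegenerate.

Suppose $\operatorname{supp}E\subset\Gamma$, and fix $W'$. There are $c>0$ and a compact neighbourhood $K$ of $\Gamma\cap\{1\le|x|\le2\}$ such that $x\cdot\eta\le-c|\eta|$ on $K\times W'$. Take $\beta\in C_c^\infty(K)$ equal to $1$ near that intersection. Let $l,N$ be as in (1) for $E$ on $K$.

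For $(s,\eta)\in\Sigma(P)$ with $\eta\in W'$, (12) and (13) give
$$0=v(E(h))=v(E(\beta h))\ge c|\eta|-(m+l)s-N_1-N.$$
This is the condition in part 1.

If $E$ has compact support, replace $\chi$ in the definition of $h$ by a cutoff equal to $1$ near $\operatorname{supp}E$. Then $E(h)=0$, contradicting (13). Hence $\Sigma(P)=\emptyset$.

### 6.2. Sufficiency

Put $Z=\{\eta/(1+s):(s,\eta)\in\Sigma(P)\}$.

**Lemma 9.** If the segment $[\omega_0,\omega_1]$ misses $Z$, then $E^{\omega_0}=E^{\omega_1}$ in $\mathcal L(\mathbb R^n)$.

*Proof.* Put $\dot\omega=\omega_1-\omega_0$ and $\omega_\tau=\omega_0+\tau\dot\omega$ for $0\le\tau\le1$. Let $\gamma_\tau,J_\tau$ be as in Section 3. Fix $\psi\in\mathcal G_c$. By (9), the inner integral in (8), for $\phi=\psi_\varepsilon$, is bounded by $\varepsilon^{-N}\langle\xi\rangle^{-n-2}$ for some $N$, uniformly in $\tau$.

Fix $M\ge1$. For $|\xi|\le2\varepsilon^{-M}$ and small $\varepsilon$,
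$$\Lambda_\varepsilon(\gamma_\tau(\xi))=(s,(1+s)\omega_\tau)\quad\text{with }0\le s\le M+1.$$
These points lie in a compact set missing $\Sigma(P)$. By Lemma 1 and the mean value property of $\Phi$, the inner integral for such $\xi$ equals $H(\gamma_\tau)$, where $H(\zeta)=\widehat{\psi_\varepsilon}(-\zeta)/P_\varepsilon(\zeta)$. Therefore
$$I(\tau)=(2\pi)^{-n}\int\chi(\varepsilon^M\xi)H(\gamma_\tau)J_\tau\,d\xi$$
differs from $E^{\omega_\tau}_\varepsilon(\psi_\varepsilon)$ by $O(\varepsilon^{M-N})$.

Consider the vector field
$$V=\ell\,\big(iJ_\tau\dot\omega+(\dot\omega\cdot\nabla\ell)\,\omega_\tau\big).$$
Direct differentiation gives $(V\cdot\nabla_\xi)\gamma_\tau=J_\tau\partial_\tau\gamma_\tau$ and $\operatorname{div}_\xi V=\partial_\tau J_\tau$. Since $H$ is holomorphic,
$$\partial_\tau\big(H(\gamma_\tau)J_\tau\big)=\operatorname{div}_\xi\big(H(\gamma_\tau)V\big).$$
Integrating by parts and using $|V|\le C\langle\xi\rangle/\varepsilon$ gives $I'(\tau)=O(\varepsilon^{M-N-1})$.

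Hence $v(E^{\omega_0}(\psi)-E^{\omega_1}(\psi))\ge M-N-1$ for every $M$, and the lemma follows. ∎

Assume the condition in part 1, and let $\omega_0,\omega_1\in W$. The cone they generate is closed and contained in $W\cup\{0\}$, so it meets $Z$ in a bounded set. Also $0\notin[\omega_0,\omega_1]$, because $\Gamma\ne\{0\}$. Hence $[A_0\omega_0,A_1\omega_1]$ misses $Z$ when $A_0$ and $A_1$ are both large.

By Lemma 9 there is a single basic fundamental solution $E$ such that, for every $\omega\in W$, we have $E=E^{A\omega}$ for all large $A$.

Let $\psi\in\mathcal G_c$ be supported in $\{x\cdot\omega>0\}$. For any $k$, estimate (7) with $A$ large gives $v(E(\psi))\ge v_0(\psi)+k$. So $E(\psi)=0$. Since $W$ is the nonempty interior of the polar cone of $\Gamma$,
$$\operatorname{supp}E\subset\bigcap_{\omega\in W}\{x\cdot\omega\le0\}=\Gamma.$$

If $\Sigma(P)=\emptyset$, then all the $E^\omega$ coincide. The same argument, now with all $\omega\ne0$, gives $\operatorname{supp}E\subset\{0\}$. ∎

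## 7. Examples

**Example 1: ellipticity does not give global solvability.** Let $P_\varepsilon(D)=\partial_1+i\varepsilon\partial_2$ on $\Omega=\mathbb R^2\setminus\{0\}$. Each $P_\varepsilon(D)$ is elliptic, hence surjective on $C^\infty(\Omega)$. For $0<c\le1$, with $\chi$ the one-dimensional cutoff, the net
$$\chi(x_1)\exp\big(-(x_2-c-i\varepsilon x_1)^2/\varepsilon\big)$$
defines $\psi_c\in\mathcal G_c(\Omega)$ with support $\operatorname{supp}\chi\times\{c\}$. All the ${}^tP\psi_c$ are supported in $\{1\le|x_1|\le2\}\times[0,1]$. Letting $c\to0$ shows that (S) fails. By Lemma 7, some $f\in\mathcal G(\Omega)$ admits no solution even in $\mathcal L(\Omega)$.

**Example 2: hypoellipticity without classical hypoellipticity.** Let $n\ge2$ and $P=\zeta_1-ib$, with $b$ a real generalized number. No $P_\varepsilon$ is classically hypoelliptic. If $|b_\varepsilon|/\lambda\to\infty$, then $\Sigma(P)=\emptyset$. Otherwise $\Sigma(P)$ contains a half-line $[0,\infty)\times\{\eta\}$. Thus $P(D)$ is hypoelliptic, in either sense, exactly when $|b_\varepsilon|/\log(1/\varepsilon)\to\infty$.

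**Example 3: the sublinear bound is the exact threshold.** Partition $(0,1]$ into sets $S_k$, $k\ge1$, each accumulating at $0$, with $k\le1/\varepsilon$ on $S_k$. Given numbers $\sigma_k\ge0$, put
$$P_\varepsilon(\zeta)=\zeta_1^2+\varepsilon^{2\sigma_k}\zeta_2^2+k^2\lambda^2\qquad(\varepsilon\in S_k).$$
At a zero, taking real parts gives $k\lambda\le|\operatorname{Im}\zeta|$ and $|\operatorname{Re}\zeta|\le\varepsilon^{-\sigma_k}|\operatorname{Im}\zeta|$. Hence $s\le\max_{k\le|\eta|}\sigma_k$ on $\Sigma(P)$. The zeros $(i\sqrt2k\lambda,\ k\lambda\varepsilon^{-\sigma_k})$ show that $(\sigma_k,(\sqrt2k,0))\in\Sigma(P)$.

So $P(D)$ is $\mathcal G$-hypoelliptic exactly when $\sigma_k=o(k)$. It is $\mathcal G^\infty$-hypoelliptic exactly when all $\sigma_k=0$.

This $P$ has no zero in $\widetilde{\mathbb C}^2$ with imaginary part of log-type. Both necessary conditions of [G07, Theorem 3.9] therefore hold vacuously, and the choice $\sigma_k=k$ shows that neither is sufficient. The same choice shows that even the bound $s\le|\eta|$ on all of $\Sigma(P)$ does not suffice.

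## References

- [DK] A. Debrouwere, T. Kalmes, *Linear topological invariants for kernels of differential operators by shifted fundamental solutions*, arXiv:2301.02617.
- [G05a] C. Garetto, *Topological structures in Colombeau algebras: topological $\widetilde{\mathbb C}$-modules and duality theory*, Acta Appl. Math. 88 (2005), 81–123.
- [G05b] C. Garetto, *Topological structures in Colombeau algebras: investigation of the duals of $\mathcal G_c(\Omega)$, $\mathcal G(\Omega)$ and $\mathcal G_{\mathcal S}(\mathbb R^n)$*, Monatsh. Math. 146 (2005), 203–226.
- [G07] C. Garetto, *Fundamental solutions in the Colombeau framework: applications to solvability and regularity theory*, arXiv:math/0701344. Theorem numbers refer to this version.
- [G09] C. Garetto, *Sufficient conditions of local solvability for partial differential operators on spaces of Colombeau type*, Electron. J. Differential Equations 2009, no. 116.
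- [G10] C. Garetto, *$\mathcal G$- and $\mathcal G^\infty$-hypoellipticity of partial differential operators with constant Colombeau coefficients*, Banach Center Publ. 88 (2010), 111–131.
- [H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I, II*, Springer, 1983.
- [HO] G. Hörmann, M. Oberguggenberger, *Elliptic regularity and solvability for partial differential equations with Colombeau coefficients*, Electron. J. Differential Equations 2004, no. 14.
- [MTV] R. Meise, B. A. Taylor, D. Vogt, *Characterization of the linear partial differential operators with constant coefficients that admit a continuous linear right inverse*, Ann. Inst. Fourier 40 (1990), 619–655.
- [NP98] M. Nedeljkov, S. Pilipović, *Hypoelliptic differential operators with generalized constant coefficients*, Proc. Edinburgh Math. Soc. 41 (1998), 47–60.
- [NP02] M. Nedeljkov, S. Pilipović, *On hypoellipticity in $\mathcal G$*, Bull. Cl. Sci. Math. Nat. Sci. Math. 27 (2002), 47–56.
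- [NPS] M. Nedeljkov, S. Pilipović, D. Scarpalézos, *The Linear Theory of Colombeau Generalized Functions*, Longman, 1998.
- [PS] S. Pilipović, D. Scarpalézos, *Differential operators with generalized constant coefficients*, Portugal. Math. 53 (1996), 305–324.
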